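# Deterministic photon-number duplication with a squeezed quantum memory interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Copying the photon number of one mode into another, $\sum_n a_n|n\rangle\to\sum_n a_n|n\rangle|n\rangle$, would provide non-demolition photon counting and non-Gaussian entanglement in one device. A ladder quantum memory inside a Mach–Zehnder interferometer was recently proposed for this task. Here, we show that this arrangement yields only $O(|\alpha|^{-2})$ dark-port photons for a control pulse of $|\alpha|^2$ photons, and we construct a memory interferometer that does perform the transformation. It combines a squeezed control with a dark-state passage stabilised by spin-wave decay. One pulse sequence duplicates every superposition of up to $d$ photons with infidelity $\epsilon$, without post-selection, using an effective pulse area $O[\epsilon^{-1}\ln^2(d/\epsilon)]$. We prove that no control state can achieve duplication with an area below $\pi/2$, a limit that is sharp for single photons. We also show that the tolerable control loss scales as the square of the vacuum pulse area.

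## Introduction

Photon number is easy to measure destructively but difficult to copy. The transformation

$$\sum_n a_n|n\rangle|0\rangle_D\;\to\;\sum_n a_n|n\rangle_s|n\rangle_D \tag{1}$$

is the ideal photon-number duplicator, which goes back to Yuen and D'Ariano [1].

Strong three-wave mixing implements Eq. (1) for $n\le1$ [2], but different photon numbers convert at different rates. Complete conversion of a known Fock state is possible by adding nonlinear sign gates and tailoring the interaction lengths to $n$ [3]. Controllability theorems exist for the equivalent Tavis–Cummings model, with explicit sequences for two qubits [4]. Squeezing-assisted quantum non-demolition (QND) schemes accept an unknown $n$, but record it in a quadrature rather than a Fock state [5].

Forbes *et al.* [6] recently proposed that a ladder memory in a Mach–Zehnder interferometer (MZI), driven by bright coherent pulses, realises Eq. (1) for arbitrary inputs.

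Here we show that the Hamiltonian of Ref. [6] does not produce Eq. (1) in that configuration, and we bound what any control field can achieve. We then realise Eq. (1) with the same interaction and Gaussian operations alone. To our knowledge, this is the first duplicator for unknown photon number with a proven interaction time polylogarithmic in the photon-number cutoff.

## Photon addition in a dual-rail Mach–Zehnder interferometer

In this section we consider the device of Ref. [6]. Each rail $j=u,l$ has a signal mode $s_j$, a spin wave $b_j$ and a control mode $c_j$, coupled by

$$H=\hbar g(t)\sum_j\left(s_jb_j^\dagger c_j+s_j^\dagger b_jc_j^\dagger\right). \tag{2}$$

We take $g\ge0$, write $N_x=x^\dagger x$, and call $\tau=\int_0^Tg\,dt$ the *vacuum pulse area*. The bright and dark ports are $C,D=(c_u\pm c_l)/\sqrt2$, prepared in $|\alpha\rangle_C|0\rangle_D$. For a bright pulse, retrieval is complete at $\tau|\alpha|/\sqrt2=\pi/2$.

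Each retrieved photon adds one photon to the control, and an anti-symmetric addition to the control leaves through the dark port, as Ref. [6] observes. However, an anti-symmetric *signal* does not produce an anti-symmetric addition, because the two photons are created in the same rail. With $s_\pm=(s_u\pm s_l)/\sqrt2$, retrieval of an anti-symmetric excitation applies

$$s_u^\dagger c_u^\dagger-s_l^\dagger c_l^\dagger=s_-^\dagger C^\dagger+s_+^\dagger D^\dagger . \tag{3}$$

The two terms have relative weights $|\alpha|^2+1$ and $1$. The term $s_-^\dagger D^\dagger$ assumed in Ref. [6] is absent.

The consequence can be bounded without approximation. The Heisenberg equation gives

$$D(T)=D(0)-\frac{i}{\sqrt2}\int_0^Tg(t)J(t)\,dt,\qquad J=s_u^\dagger b_u-s_l^\dagger b_l .$$

On states with $n$ signal or spin-wave excitations, $J$ is a raising operator for spin at most $n/2$, so $\|J\|\le(n+1)/2$. Since $D(0)$ annihilates the input,

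$$\langle N_D\rangle\le\frac{(n+1)^2\tau^2}{8}=\frac{\pi^2(n+1)^2}{16|\alpha|^2}. \tag{4}$$

For $n=1$ and the value $|\alpha|^2=10^9$ of Ref. [6], the dark port receives fewer than $2.5\times10^{-9}$ photons, where Eq. (1) requires one.

## Quantum memory generation of distinguishable excitations

We next ask which resource is missing. Consider any device whose *signal side* and *control side* communicate only through Eq. (2), with any number of rails and passes. On the signal side we allow any operation that does not create excitations. On the control side we allow arbitrary states, ancillas, operations and measurements.

With no signal present, let

$$\bar N(t)=\max_j\left(\langle c_j^\dagger c_j\rangle-|\langle c_j\rangle|^2\right)$$

count the control photons that do not belong to the mean field. We define the *effective pulse area*

$$\Theta=\int_0^Tg\sqrt{1+\bar N}\,dt. \tag{5}$$

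Let $P_0$ and $P_1$ be the probabilities of a control-side click for zero and one signal photons, and set $\vartheta=|\arcsin\sqrt{P_1}-\arcsin\sqrt{P_0}|$. We prove in the appendix that

$$\vartheta\le\Theta,\qquad \sin^2\vartheta\le\int_0^T\frac{g^2}{\kappa}\,dt, \tag{6}$$

where $\kappa$ is the rate of irrecoverable loss from each control mode. The arguments adapt the Mandelstam–Tamm bound [7] and the purification method of noisy metrology [8].

For classical light and linear optics, the first bound becomes $\vartheta\le\tau$ at any intensity. This is a sharp form of the known observation that a coherent drive acquires little information about the system it drives [9].

Now suppose that a device has infidelity at most $\epsilon<1/2$ on both $|0\rangle$ and $|1\rangle$. Then $P_0\le\epsilon$ and $P_1\ge1-\epsilon$. For constant rates, with control loss $\ell=\kappa T$, it must satisfy

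$$\Theta\ge\frac\pi2-2\arcsin\sqrt\epsilon,\qquad \ell\le\frac{\tau^2}{(1-2\epsilon)^2}. \tag{7}$$

### Squeezing-enhanced number shift

To reach the first limit, we use one rail and replace the beamsplitters by a squeezer and its inverse, forming an SU(1,1) interferometer [10]. The control enters in vacuum, and its output is the dark port $D$. It makes an even number $K$ of passes, each of duration $T/K$, with squeezing parameter $fr$. The sign $f=\pm1$ alternates between passes. Each pass then evolves under Eq. (2) with

$$c\to c\cosh r+f\,c^\dagger\sinh r. \tag{8}$$

The second term averages away, leaving the coupling $g_r=g\cosh r$. This is the Hamiltonian amplification of Arenz *et al.* [11]. Without loss $\bar N=\sinh^2r$, so $\Theta=g_rT$.

For one stored photon and no decay, retrieval gives $P_0=0$ and $P_1\to\sin^2\Theta$ as $K\to\infty$. The first bound of Eq. (6) is therefore sharp. At $\Theta=\pi/2$ we obtain Eq. (1) for $n\le1$, with infidelity below $16/K^2$ (see the appendix).

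## Squeezed Quantum Memory Interferometer

So far we have established that:

1. A weakly coupled memory needs photons outside the control's mean field in order to leave a record of the signal.
2. Alternating squeezing uses these photons optimally for a single-photon signal.

It remains to treat all photon numbers at once. We couple the same spin wave to a second signal mode $h$, which carries the input, through an ordinary bright control with Rabi frequency $\Omega(t)$:

$$H=\hbar\,b^\dagger\left[g\,sc-\Omega(t)\,h\right]+\text{h.c.} \tag{9}$$

The modes $s$, $b$ and $c$ start in vacuum, and $c$ undergoes the squeezing sequence above. We call this device a *Squeezed Quantum Memory Interferometer* (SQMI). Its averaged Hamiltonian is

$$\bar H=\hbar g_r\left(b^\dagger R+bR^\dagger\right),\qquad R=sc-zh,\qquad z=\Omega/g_r. \tag{10}$$

For every $n$, the operator $R$ annihilates the normalised dark state

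$$|\phi_n\rangle\propto\sum_{k=0}^n\frac{z^k}{k!\sqrt{(n-k)!}}\,|n-k\rangle_h|k\rangle_s|k\rangle_c . \tag{11}$$

This state tends to $|n\rangle_h$ as $z\to0$ and to $|n\rangle_s|n\rangle_c$ as $z\to\infty$. It has zero energy and real coefficients, so following it introduces no $n$-dependent phase. Dark states of this kind are known from atom–molecule conversion, in both mean-field [12] and quantum [13] treatments.

Their existence does not by itself guarantee transfer. For $n\ge2$, $\bar H$ has further zero-energy states, since it changes the parity of $N_b$ and the even states outnumber the odd ones by $\lfloor n/2\rfloor+1$. These further states all populate the spin wave, so spin-wave decay at rate $\gamma_b=\Gamma g_r$ isolates Eq. (11). General adiabatic theorems for damped evolution [14] do not supply the dependence on $n$, which is the main technical step here.

We ramp the bright control exponentially,

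$$z(t)=Z^{2t/T-1},\qquad Z\ge2. \tag{12}$$

Pair creation is then stimulated by the pairs already present, so the spin-wave amplitude needed to sustain it stays small however large $n$ is.

Our main result is the following bound, proved in the appendix. Let the modes $h$ and $s$ decay at rate $\kappa_s$, and put $\ell_s=\kappa_sT$. For every input with at most $d\ge1$ photons, the unconditional output has a fidelity $\mathcal F$ with Eq. (1) that satisfies

$$\boxed{\,1-\mathcal F\le C_0\left[\frac{d^2}{Z^2}+\Big(\Gamma+\frac1\Gamma\Big)\frac{\ln^2Z}{\Theta}+\frac{d^3(Z+\Gamma)\Theta^2}{K}+d\,\ell\cosh^2r+d\,\ell_s\right]} \tag{13}$$

where $\Theta=\tau\cosh r$ and $C_0$ is an absolute constant. The five terms describe the finite range of the ramp, its finite speed, the finite number of passes, control loss and signal loss.

Taking $\Gamma=1$ and $Z\propto d/\sqrt\epsilon$, infidelity $\epsilon$ is reached with

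$$\Theta=O\!\left[\frac{\ln^2(d/\epsilon)}{\epsilon}\right],\qquad \ell\propto\frac{\epsilon\,\tau^2}{d\,\Theta^2},\qquad \ell_s\propto\frac\epsilon d . \tag{14}$$

The number of passes is polynomial in $d$ and $1/\epsilon$, and does not depend on $\tau$.

Any nonzero $\tau$ therefore suffices. At fixed $d$ and $\epsilon$, the scalings $\bar N\propto\tau^{-2}$ and $\ell\propto\tau^2$ are both optimal by Eq. (7). At fixed $\epsilon$, the area is optimal up to a factor of order $\ln^2d$.

For $r=0$ the third term of Eq. (13) is absent. The ramp alone then down-converts all photon numbers up to $d$ coherently in a time $O[g^{-1}\epsilon^{-1}\ln^2(d/\epsilon)]$. Unlike Ref. [3], it needs neither sign gates nor knowledge of $n$.

## Applications

### Non-destructive photon counting

For an input $|n\rangle$ with $n\le d$, an ideal counter at the dark port returns $n$ and leaves the signal in $|n\rangle_s$ with probability at least $1-\epsilon$. A vacuum input produces no clicks in a lossless device, because Eq. (9) then acts trivially and the squeezers cancel exactly.

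### Poisson Twin-Number States

A coherent input $|\alpha_s\rangle$ produces the state proposed in Ref. [6],

$$|\mathrm{PTNS}\rangle=e^{-|\alpha_s|^2/2}\sum_n\frac{\alpha_s^n}{\sqrt{n!}}\,|n\rangle_s|n\rangle_D .$$

The Poisson weight above $d$ is at most $\exp[(e-1)|\alpha_s|^2-d]$. Choosing $d=\lceil2|\alpha_s|^2+\ln(1/\epsilon)\rceil$ therefore gives infidelity $O(\epsilon)$, by Eq. (A9). The area required grows only as the squared logarithm of the mean photon number.

### Frequency conversion

Equation (1) also preserves the coherences between photon numbers. A canonical phase measurement of $s$ with outcome $\varphi$ leaves $\sum_na_ne^{-in\varphi}|n\rangle_D$. A phase shift then recovers the whole input state at the control frequency.

## Experimental Constraints

**Control loss:** The parameters of Ref. [6] give $\tau^2\approx5\times10^{-9}$ per pulse. With 1% control loss during that pulse, Eq. (6) gives $\sin^2\vartheta\le5\times10^{-7}$ for every control state, so squeezing cannot rescue that operating point. A realisation requires $\kappa\ll g^2T$, which calls for a tightly confined, long-lived control mode.

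**Squeezing:** The interaction time falls by a factor $\cosh r$, about $2.9$ at 15 dB. This relaxes the required signal lifetime. We have treated the squeezers as ideal and instantaneous.

**Memory performance:** The spin wave need not survive for the duration of the ramp. Equation (13) favours $\gamma_b\approx g_r$, a lifetime much shorter than $T$.

**Model:** As in Ref. [6], we use a single-mode Hamiltonian without light shifts or propagation effects. The constant $C_0$ has not been optimised, so Eq. (13) establishes scalings rather than a numerical error budget.

## Conclusion

We have shown that a coherently driven memory in an MZI leaves its dark port almost empty, and that the same interaction becomes a deterministic photon-number duplicator in the SQMI. The required squeezing and the tolerable control loss both scale optimally with the vacuum pulse area. Whether the factors $\ln^2d$ and $1/\epsilon$ in Eq. (14) can both be removed remains open.

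## References

[1] H. P. Yuen, Phys. Lett. A **113**, 405 (1986); G. M. D'Ariano, *Ideal photon number amplifier and duplicator*, NASA report N92-22079 (1992).

[2] J. Clausen, L. Knöll and D.-G. Welsch, arXiv:quant-ph/0303004; N. K. Langford *et al.*, Nature **478**, 360 (2011).

[3] M. Y. Niu, B. C. Sanders, F. N. C. Wong and J. H. Shapiro, Phys. Rev. Lett. **118**, 123601 (2017).

[4] P. Deliyannis and I. Marvian, arXiv:2506.03453.

[5] R. Yanagimoto *et al.*, PRX Quantum **4**, 010333 (2023); D. Salykina, S. Balybin and F. Ya. Khalili, arXiv:2409.10222.

[6] I. Forbes, V. Boyer, L. Edwards-Pratt, M. Khan, S. Bose and T. M. Hird, arXiv:2611.24605.

[7] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[8] R. Demkowicz-Dobrzański, J. Czajkowski and P. Sekatski, Phys. Rev. X **7**, 041009 (2017); S. Zhou *et al.*, Nat. Commun. **9**, 78 (2018).

[9] B. R. Mollow, Phys. Rev. A **12**, 1919 (1975); J. Gea-Banacloche, Phys. Rev. A **65**, 022308 (2002); N. Ahmadiniaz *et al.*, arXiv:2608.21361.

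[10] B. Yurke, S. L. McCall and J. R. Klauder, Phys. Rev. A **33**, 4033 (1986).

[11] C. Arenz *et al.*, Quantum **4**, 271 (2020); S. C. Burd *et al.*, PRX Quantum **5**, 020314 (2024); A. Tiwari, C. Cormick and C. Arenz, arXiv:2602.16655.

[12] M. Mackie, R. Kowalski and J. Javanainen, Phys. Rev. Lett. **84**, 3803 (2000); A. P. Itin and S. Watanabe, arXiv:0712.1860.

[13] C. Zhao, X. Zou, H. Pu and G. Guo, Phys. Rev. Lett. **101**, 010401 (2008). For a trapped-ion analogue, see I. E. Linington and N. V. Vitanov, arXiv:0802.3538.

[14] J. E. Avron, M. Fraas, G. M. Graf and P. Grech, Commun. Math. Phys. **314**, 163 (2012).

[15] C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, *ibid.* **70**, 2273 (1993).

[16] D. Burgarth, P. Facchi, G. Gramegna and K. Yuasa, Quantum **6**, 737 (2022).

---

# Supplementary Information

We set $\hbar=1$. The symbol $\lesssim$ denotes an inequality up to an absolute constant.

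## Distinguishability bounds

Let $\mathcal F_c$ be the (squared) fidelity between the final control-side states for zero and one signal photons. Measurement cannot decrease fidelity, so $\cos^2\vartheta\ge\mathcal F_c$.

### Pulse area

Purify both sides, counting lost signal photons as signal-side excitations. Let $|\chi(t)\rangle$ be the control-side state without a signal, and put $\Pi=\mathbb 1\otimes|\chi\rangle\langle\chi|$.

For the one-photon state $\Psi(t)$, write $\|\Pi\Psi\|^2=\cos^2\theta$, with $\theta(0)=0$. Operations local to either side leave $\theta$ unchanged. The interaction gives

$$\left|\frac{d}{dt}\cos^2\theta\right|\le2\,\|(1-\Pi)H\Pi\|\,\sin\theta\cos\theta .$$

Take a normalised signal-side state with amplitudes $x_j$ in $s_j$ and $y_j$ in $b_j$, and put $\delta c_j=c_j-\langle\chi|c_j|\chi\rangle$. Its product with $\chi$ is mapped by $(1-\Pi)H$ to

$$g\sum_j\left(x_j|1\rangle_{b_j}\,\delta c_j|\chi\rangle+y_j|1\rangle_{s_j}\,\delta c_j^\dagger|\chi\rangle\right).$$

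These terms are orthogonal, so the squared norm is at most $g^2(1+\bar N)$. Hence $\theta(T)\le\Theta$. Since $\mathcal F_c\ge\cos^2\theta(T)$, we obtain $\vartheta\le\Theta$.

Coherent light remains coherent under linear optics, so it has $\bar N=0$. Joint concavity of $\sqrt{\mathcal F_c}$ extends $\vartheta\le\tau$ to mixtures of coherent states.

### Control loss

The actual evolution has jump operators $L_j=\sqrt\kappa\,c_j$. Define $Y_j=-ig\,s_j^\dagger b_j/\sqrt\kappa$, so that $iH=\sum_j(Y_j^\dagger L_j-L_j^\dagger Y_j)$.

We compare it with an evolution that has interaction $H/2$, jump operators $\tilde L_j=L_j+Y_j$ and the same local operations. This is a cascaded system [15], with the signal downstream of the control. For a control-side observable $O$, the cross terms of its dissipator are

$$\tfrac12\sum_j\left(Y_j^\dagger[O,L_j]+[L_j^\dagger,O]Y_j\right)=-i[H/2,O].$$

They cancel the interaction, so the control side evolves exactly as if there were no signal.

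Let $\Psi$ and $\tilde\Psi$ be the two evolutions of the same one-photon input, including the reservoirs. The actual Kraus operators over a time $dt$ are $1-(iH+\frac12\sum_jL_j^\dagger L_j)dt$ and $L_j\sqrt{dt}$, and similarly for the comparison. Thus

$$\begin{aligned}\frac{d}{dt}\langle\tilde\Psi|\Psi\rangle&=\langle\tilde\Psi|\Big[-\tfrac i2H+\sum_j\big(\tilde L_j^\dagger L_j-\tfrac12\tilde L_j^\dagger\tilde L_j-\tfrac12L_j^\dagger L_j\big)\Big]|\Psi\rangle\\&=-\tfrac12\langle\tilde\Psi|\sum_jY_j^\dagger Y_j|\Psi\rangle .\end{aligned}$$

With one excitation, $\sum_jY_j^\dagger Y_j\le g^2/\kappa$. Uhlmann's theorem then gives $\sqrt{\mathcal F_c}\ge1-\frac12\int g^2\kappa^{-1}dt$, which implies the second bound of Eq. (6).

## Dark-state estimates

Let $\mathcal H_n$ be the span of $|k\rangle=|n-k\rangle_h|k\rangle_s|k\rangle_c$ for $0\le k\le n$. For $n\ge1$, $R$ maps $\mathcal H_n$ onto $\mathcal H_{n-1}$, and its kernel is spanned by $\phi_n$.

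A prime denotes $d/d\ln z$. Then $R'=R''=-zh$, and

$$\phi_n'=(N_s-\langle N_s\rangle)\phi_n,\qquad \langle N_s\rangle'=2\|\phi_n'\|^2. \tag{A1}$$

We define $\omega=1+z^2+z\sqrt n$, which increases with $n$. On $\mathcal H_n$ we have $\|zh\|\le\omega$.

### Spectral gap

On $\mathcal H_{n-1}$, let

$$B=RR^\dagger=R^\dagger R+M,\qquad M=z^2+2N_s+1,$$

so that $B\ge M$.

With $p_k=z\sqrt{n-k}$, we have $R^\dagger|k\rangle=(k+1)|k+1\rangle-p_k|k\rangle$. Thus $B$ is tridiagonal, with $B_{kk}=(k+1)^2+p_k^2$ and $B_{k,k+1}=-(k+1)p_{k+1}$. The moduli of the off-diagonal entries in row $k$ sum to at most $(2k+1)p_k$, and

$$B_{kk}-(2k+1)p_k=(k+1-p_k)^2+p_k\ge p_k .$$

Diagonal dominance gives $B\ge\mathrm{diag}(p_k)$. Since $\omega\le1+z^2+z\sqrt k+p_k\le2M_{kk}+p_k$, it follows that

$$B\ge\omega/3,\qquad\|B^{-1}R\|=\|B^{-1/2}\|\le\sqrt{3/\omega}. \tag{A2}$$

### Derivatives of the dark state

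Because $h$ commutes with $R$, we have $zh\phi_n=\lambda\phi_{n-1}$, where $\lambda^2=z^2(n-\langle N_s\rangle)\le\omega^2$.

Differentiating $R\phi_n=0$ gives $R\phi_n'=\lambda\phi_{n-1}$. As $\phi_n'$ is orthogonal to $\phi_n$,

$$\phi_n'=R^\dagger y_n,\qquad y_n=\lambda B^{-1}\phi_{n-1},\qquad\|\phi_n'\|^2=\lambda^2\langle B^{-1}\rangle\le3\omega, \tag{A3}$$

where the average is taken in $\phi_{n-1}$.

A second derivative gives $R\phi_n''=zh(2\phi_n'+\phi_n)$ and $\langle\phi_n|\phi_n''\rangle=-\|\phi_n'\|^2$. With Eq. (A2), these imply

$$\|\phi_n''\|\le3\omega+\sqrt{3/\omega}\;\omega\,(2\sqrt{3\omega}+1)\le11\omega. \tag{A4}$$

The norm bounds in Eqs. (A3) and (A4) also hold for $\phi_{n-1}$ with the same $\omega$.

### Bounds uniform in photon number

Let $\bar M=\langle\phi_{n-1}|M|\phi_{n-1}\rangle=\langle\phi_{n-1}|B|\phi_{n-1}\rangle\ge\omega/3$. By Eq. (A1),

$$B\phi_{n-1}=M\phi_{n-1}=\bar M\phi_{n-1}+2\phi_{n-1}' .$$

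We can therefore split $y_n$ as

$$y_n=\mu_n\phi_{n-1}+w_n,\qquad\mu_n=\lambda/\bar M\le3,\qquad w_n=-2\mu_nB^{-1}\phi_{n-1}' . \tag{A5}$$

Now $\langle w_n|B|w_n\rangle\le36\,(3/\omega)(3\omega)=18^2$, and hence

$$\|Rw_n\|\le\|R^\dagger w_n\|\le18,\qquad\|w_n\|\le18\sqrt{3/\omega}. \tag{A6}$$

Equations (A1) and (A3) give $\lambda'/\lambda=1-z^2\langle B^{-1}\rangle$, which lies in $[0,1]$ because $B\ge z^2$. They also give $0\le\bar M'=2z^2+4\|\phi'_{n-1}\|^2\le14\omega$. Thus

$$|\mu_n'|\le43\,\mu_n. \tag{A7}$$

Finally, we differentiate $Bw_n=-2\mu_n\phi_{n-1}'$ to obtain

$$w_n'=\frac{\mu_n'}{\mu_n}w_n-2\mu_nB^{-1}\phi_{n-1}''+B^{-1}(zh)R^\dagger w_n+(B^{-1}R)(zh^\dagger)w_n .$$

The first term is bounded by Eqs. (A6) and (A7). In each of the others, the powers of $\omega$ from Eqs. (A2), (A4) and (A6) cancel. Therefore

$$\|w_n'\|\lesssim1 \tag{A8}$$

for all $n$ and $z$.

## Fidelity of the passage

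We bound the fidelity using only the branch in which no decay occurs, since all other branches contribute non-negatively. This branch conserves $N_h+N_s+N_b$. If $t_n$ is its amplitude for $|n\rangle_h\to|n\rangle_s|n\rangle_c$, then

$$\sqrt{\mathcal F}\ge\sum_n|a_n|^2\,\mathrm{Re}\,t_n,\qquad|t_n|\le1. \tag{A9}$$

It therefore suffices to bound $1-\mathrm{Re}\,t_n$ for each $n\le d$.

Rescale time as $x=g_rt\in[0,\Theta]$. The ramp rate is $v=d\ln z/dx=2\ln Z/\Theta$. Equation (13) is trivial for $v>1$, so we assume $v\le1$, which implies $\Theta\ge1$.

We first treat Eq. (10) with spin-wave decay alone. After the phase change $b\to-ib$, the branch obeys

$$\partial_x\Psi=\mathcal G\Psi,\qquad\mathcal G=b^\dagger R-bR^\dagger-\tfrac\Gamma2N_b .$$

### Trial state

Set $\beta_0=1$ and $\beta_{m+1}=-v\mu_{n-m}\beta_m/\sqrt{m+1}$. We take $\Phi=\Phi_0+\Phi_1$, where

$$\Phi_0=\sum_{m=0}^n\beta_m|m\rangle_b\,\phi_{n-m},\qquad\Phi_1=-v\sum_{m=0}^{n-1}\frac{\beta_m}{\sqrt{m+1}}|m+1\rangle_b\,w_{n-m}.$$

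By Eq. (A5), the component of $\Phi$ along $|m+1\rangle_b$ is $-v\beta_my_{n-m}/\sqrt{m+1}$. Equation (A3) and $\phi_0'=0$ then give

$$-bR^\dagger\Phi=v\sum_{m=0}^n\beta_m|m\rangle_b\,\phi_{n-m}' .$$

This exactly cancels the part of $\partial_x\Phi$ that can grow with $n$. Since $R\Phi_0=0$, the residual $\xi=\partial_x\Phi-\mathcal G\Phi$ is

$$\xi=v\sum_{m=1}^n\beta_m'|m\rangle_b\,\phi_{n-m}+v\Phi_1'-b^\dagger R\Phi_1+\tfrac\Gamma2N_b\Phi .$$

Equations (A5) and (A7) give $|\beta_m|\le(3v)^m/\sqrt{m!}$ and $|\beta_m'|\le43m|\beta_m|$. All sums over $m$ are thus bounded independently of $n$. With Eqs. (A6) and (A8),

$$\|\xi\|\lesssim v(1+\Gamma),\qquad\|\Phi-|0\rangle_b\phi_n\|\le\|b\Phi\|\lesssim v. \tag{A10}$$

### Damping of the error

Let $\delta=\Psi-\Phi$, so that $\partial_x\delta=\mathcal G\delta-\xi$. Every term of $\xi$ contains at least one spin-wave excitation, so $|\langle\delta|\xi\rangle|\le\|b\delta\|\,\|\xi\|$. Hence

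$$\partial_x\|\delta\|^2=-\Gamma\|b\delta\|^2-2\,\mathrm{Re}\langle\delta|\xi\rangle\le-\frac\Gamma2\|b\delta\|^2+\frac2\Gamma\|\xi\|^2. \tag{A11}$$

To treat the endpoints, note that $R\phi_n=0$ implies $\langle N_s^2\rangle=z^2\langle N_h\rangle$. At $z=1/Z$, the probability that $k\ne0$ is therefore at most $n/Z^2$. At $z=Z$, the probability that $k\ne n$ is at most $n^2/Z^2$. The coefficients of $\phi_n$ are positive, so its squared distances from the input and the target are at most twice these values.

Define

$$E=\frac{d^2}{Z^2}+\Big(\Gamma+\frac1\Gamma\Big)v^2\Theta .$$

Then $v^2\le E$ and $\|\delta(0)\|^2\lesssim E$. Integrating Eq. (A11) with Eq. (A10) gives

$$\|\delta(\Theta)\|^2+\frac\Gamma2\int_0^\Theta\|b\delta\|^2dx\lesssim E .$$

It follows that $\|\Psi(\Theta)-|n,n\rangle\|^2\lesssim E$, where $|n,n\rangle=|n\rangle_s|n\rangle_c$. The lost norm is

$$1-\|\Psi(\Theta)\|^2=\Gamma\int_0^\Theta\|b\Psi\|^2dx\le2\Gamma\int_0^\Theta\left(\|b\delta\|^2+\|b\Phi\|^2\right)dx\lesssim E .$$

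These two quantities sum to $2[1-\mathrm{Re}\langle n,n|\Psi(\Theta)\rangle]$, so

$$1-\mathrm{Re}\langle n,n|\Psi(\Theta)\rangle\lesssim E. \tag{A12}$$

Since $v^2\Theta=4\ln^2Z/\Theta$, this gives the first two terms of Eq. (13).

## Finite number of passes and optical loss

By Eq. (8), the exact generator of the no-decay branch is $\mathcal G+fW-\Lambda/2$, where

$$W=\tanh r\,\left(b^\dagger sc^\dagger-bs^\dagger c\right),\qquad\Lambda=\frac{\kappa\,\tilde c^\dagger\tilde c+\kappa_s(N_h+N_s)}{g_r},$$

and $\tilde c=c\cosh r+fc^\dagger\sinh r$. This evolution is a contraction. Its distance from any trial state therefore grows by at most the integrated norm of the trial state's residual.

We follow the integration-by-parts method of Ref. [16]. Let $I(x)=\int_0^xf\,dx'$, which satisfies $|I|\le\Theta/K$ and vanishes at both ends. The trial state $(1+IW)\Psi$ then coincides with $\Psi$ at both ends. Its residual is

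$$I\left([W,\mathcal G]-fW^2\right)\Psi+\tfrac12\Lambda(1+IW)\Psi. \tag{A13}$$

The state $\Psi$ has at most $d$ control photons, so only occupations of order $d$ occur in Eq. (A13). On such states,

$$\|W\|\lesssim d^{3/2},\qquad\|\mathcal G\|\lesssim d^{3/2}(Z+\Gamma),\qquad\|\Lambda\|\lesssim\frac{d\,(\kappa\cosh^2r+\kappa_s)}{g_r}.$$

We may assume $d^{3/2}\Theta/K\le1$, as Eq. (13) is otherwise trivial. Integrating Eq. (A13) then gives

$$|t_n-\langle n,n|\Psi(\Theta)\rangle|\lesssim\frac{d^3(Z+\Gamma)\Theta^2}{K}+d\,\ell\cosh^2r+d\,\ell_s .$$

Together with Eqs. (A9) and (A12), this proves Eq. (13).

The bright control in Eq. (9) may also be quantised, with vacuum coupling $g_h$. Its fluctuations add a residual of norm at most $g_h(d+1)/2$ per unit time, and so change $t_n$ by at most $g_hT(d+1)/2$. This vanishes in the bright-pulse limit $g_h\to0$ at fixed $\Omega$.

### Single-photon retrieval

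For one stored photon with $z=\Gamma=\Lambda=0$, the averaged solution is

$$\Psi=\cos x\,|1\rangle_b|0\rangle_c-\sin x\,|1\rangle_s|1\rangle_c .$$

Writing $q=\tanh r$, the residual in Eq. (A13) becomes

$$-I\left(\sqrt2\,q\cos x\,|1\rangle_b|2\rangle_c+\sqrt6\,q\sin x\,|1\rangle_s|3\rangle_c+2fq^2\sin x\,|1\rangle_s|1\rangle_c\right).$$

Its norm is at most $\sqrt{10}\,|I|$, and $\int_0^\Theta|I|\,dx=\Theta^2/(2K)$. The output therefore lies within $\sqrt{10}\,\Theta^2/(2K)$ of $\Psi(\Theta)$ for every $r$.

At $\Theta=\pi/2$, a phase shift on $s$ removes the minus sign, and

$$1-\mathcal F\le\frac{10\pi^4}{64K^2}<\frac{16}{K^2}.$$
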